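\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{L}}
\newcommand{\AI}{\mathcal{L}^{-1}}
\newcommand{\K}{\mathbb{G}}
\newcommand{\M}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1. }\textit{#2. }}

\begin{document}
\title{\textbf{Exact boundary behaviour of solutions to sublinear\\ nonlocal elliptic equations in rough domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
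\maketitle

\begin{abstract}
We study the positive solution of $\A u=u^p$, $0<p<1$, where $\A$ is the spectral fractional Laplacian of order $2s$ in a bounded open set $\Omega$. When $\mu=2s/(1-p)<1$ and $\partial\Omega$ is $C^{1,1}$, Bonforte, Figalli and V\'azquez proved that $u$ is comparable to $\delta^\mu$, where $\delta$ is the distance to the boundary. We find the exact form of this law, and the boundaries on which it holds.

In an arbitrary open set, the two-sided bound holds if and only if $\mu$ is smaller than the decay exponent of harmonic measure. If the boundary is Ahlfors regular, then for all $\mu<1$ the bound holds in the mean, and $u/\delta^\mu$ tends to an explicit universal constant $c_*$ at every point that has a tangent plane.

Our main result concerns Ahlfors regular boundaries with interior corkscrews. The function $(u/c_*)^{1/\mu}$ solves the eikonal equation up to an error satisfying a Carleson estimate if and only if the two-sided bound holds and the boundary is uniformly rectifiable. No connectivity is assumed.
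\end{abstract}

\section{Introduction}

This paper is about the behaviour near the boundary of the positive solution of
\begin{equation}\label{eq}
\A u=u^p\qquad\mbox{in }\Omega ,
\end{equation}
where $\Omega\subset\RR^N$ is a bounded open set, $N\ge2$, $0<p<1$, and $\A=(-\Delta_\Omega)^s$ is the Spectral Fractional Laplacian (SFL). This equation gives the profile of the separate-variables solutions of the fractional porous medium equation \cite{BFV2}.

For $C^{1,1}$ domains the size of $u$ was found by Bonforte, Figalli and V\'azquez \cite{BFV}, as a case of a theory for general operators. Let $\delta$ be the distance to the boundary and $\mu=2s/(1-p)$. Then $u\asymp\delta$ if $\mu>1$, a factor $|\log\delta|^{1/(1-p)}$ appears if $\mu=1$, and
\begin{equation}\label{GHP}
u\asymp\delta^{\mu}\qquad\mbox{if }\mu<1 .
\end{equation}
We call this last range anomalous: the exponent comes from the scaling of the equation and not from the first eigenfunction. For related results in regular domains see \cite{AGV,BW,CS}.

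Two questions are left by \cite{BFV}. Its estimates are up to constants, and boundaries less regular than $C^{1,1}$ are explicitly set aside. The proofs need two-sided bounds for the Green function in terms of a power of $\delta$, and these fail already in polygons. There are bilateral estimates for sublinear equations with more general kernels \cite{Ver}, but they are also up to constants, and they require a quasi-metric property of the kernel.

We answer both questions in the anomalous range, and they turn out to be linked. We characterize the open sets in which \eqref{GHP} holds, and we show that its exact form is $u\sim c_*\delta^\mu$, with $c_*$ depending only on $s$ and $p$. Then we prove that the exact law holds in a scale invariant square-mean sense \emph{precisely} on uniformly rectifiable boundaries.

This last statement has linear precedents. Uniform rectifiability is equivalent to Carleson estimates for all bounded harmonic functions \cite{HMM,GMT}. It is also equivalent to Carleson estimates for certain explicit regularized distances \cite{DEM}. For the Green function, which is the natural analogue of $u$, the results of \cite{DM,FLM} are set in uniform domains. Indeed, without connectivity harmonic measure can be singular on a uniformly rectifiable set \cite{BJ}. For \eqref{eq} no connectivity is needed, because the sublinear term damps the influence of distant scales. We know of no earlier characterization of this kind for a semilinear nonlocal equation.

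\noindent\textit{Notation. }We write $a\asymp b$ if $C^{-1}b\le a\le Cb$. Constants $c,C$ may change from line to line, and never depend on the point or the scale under consideration. We write $\delta_x=\delta(x)$, and $\sigma$ is the measure $\mathcal H^{N-1}$ on $\partial\Omega$. Throughout the paper
\[
0<p<1,\qquad 0<\mu:=\frac{2s}{1-p}<1,\qquad \nu:=\mu p=\mu-2s .
\]

\section{Basic assumptions and notation}\label{sec.hyp}

\noindent$\bullet$ \textbf{The operator.} Let $X_t$ be Brownian motion with generator $\Delta$, started at $x$. Let $T$ be its exit time from $\Omega$, and $X^*=\sup_{t\le T}|X_t-x|$. The Dirichlet heat semigroup is $P_tf(x)=\EE_x[f(X_t);\,t<T]$, with kernel $h_t(x,y)$, and
\begin{equation}\label{inv}
\AI f(x)=\frac1{\Gamma(s)}\int_0^\infty P_tf(x)\,t^{s-1}\rd t=\int_\Omega\K(x,y)f(y)\rd y .
\end{equation}
We write $\AI_D$ for the same operator in another open set $D$. It increases with $D$.

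\smallskip
\noindent$\bullet$ \textbf{The decay exponent.} We define $\alpha(\Omega)$ as the supremum of the $\alpha\ge0$ for which there is $C$ with
\[\tag{H}
\PP_x(T>t)\le C\big(\delta(x)/\sqrt t\,\big)^{\alpha}\qquad\mbox{for all }x\in\Omega,\ t>0 .
\]
By the Burkholder--Davis--Gundy inequalities (see \cite{Bur}),
\begin{equation}\label{BDG}
\EE_xT^{a/2}\asymp\EE_x(X^*)^a\qquad\mbox{for every }a>0 .
\end{equation}
So $\alpha(\Omega)$ is also the supremum of the exponents in the harmonic measure estimate $\PP_x(X^*>R)\le C(\delta(x)/R)^\alpha$. Comparison with an inner ball touching the boundary shows that $\alpha(\Omega)\le1$.

\smallskip
\noindent$\bullet$ \textbf{Assumptions on the boundary.} Some results use one or both of the following conditions, required for all $\xi\in\partial\Omega$ and $0<r<\diam\Omega$:
\begin{enumerate}
\item[(B1)] (Ahlfors regularity) $\sigma(B_r(\xi))\asymp r^{N-1}$;
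\item[(B2)] (corkscrews) there is $x\in\Omega\cap B_r(\xi)$ with $\delta(x)\ge cr$.
\end{enumerate}
Condition (B1) implies a uniform capacity density condition. Hence $\alpha(\Omega)\ge\alpha_0>0$, with $\alpha_0$ depending only on $N$ and the constant in (B1), see \cite{Anc}. By a covering argument it also gives
\begin{equation}\label{vol}
|\{\delta<r\}|\le Cr\,\sigma(\partial\Omega),\qquad |\{\delta<r\}\cap B_R(\xi)|\le CrR^{N-1}\quad(r\le R).
\end{equation}
For a function $f$ on $\Omega$ we set
\[
\|f\|_{\mathcal C}^2=\sup_{\xi\in\partial\Omega,\ r>0}\ r^{1-N}\int_{\Omega\cap B_r(\xi)}f^2\,\frac{{\rm d}x}{\delta}.
\]
A set $S\subset\Omega$ is a \emph{Carleson set} if $\|1_S\|_{\mathcal C}<\infty$.

\smallskip
\noindent$\bullet$ \textbf{Uniform rectifiability.} Assume (B1). The boundary is \emph{uniformly rectifiable} (UR) if there is $M$ with the following property: for all $\xi,r$ as above, some $M$-Lipschitz image of an $(N-1)$-dimensional ball of radius $r$ meets $\partial\Omega\cap B_r(\xi)$ in measure at least $r^{N-1}/M$. Taking infima over hyperplanes $\Pi$, set
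\begin{align*}
\beta(\xi,r)^2&=\inf_\Pi\ r^{-N-1}\int_{B_r(\xi)}\dist(\cdot,\Pi)^2\rd\sigma,\\
b(\xi,r)&=\inf_\Pi\ \frac1r\Big[\sup_{\partial\Omega\cap B_r(\xi)}\dist(\cdot,\Pi)+\sup_{\Pi\cap B_r(\xi)}\dist(\cdot,\partial\Omega)\Big].
\end{align*}
We use two known results.

\smallskip
\noindent(R1) \cite{DS1,DS2} If $\partial\Omega$ is UR, then for $f=\beta^2$, and for $f=1_{\{b>\ve\}}$ with any $\ve>0$,
\[
\int_0^R\int_{B_R(\xi_0)}f(\xi,r)\rd\sigma(\xi)\frac{{\rm d}r}{r}\le C_fR^{N-1}\qquad(\xi_0\in\partial\Omega,\ R<\diam\Omega).
\]
\noindent(R2) \cite{HLMN} (weak half-space approximation). Let $I$ be a Christ--David dyadic cube of $\partial\Omega$, with centre $\xi_I$ and side $l_I$. Call it \emph{$\ve$-flat} if there is a half-space $H$ with $\dist(I,\partial H)\le l_I$ such that, inside $B_{\ve^{-2}l_I}(\xi_I)$, the set $H$ does not meet $\partial\Omega$ and every point of $\partial H$ is within $\ve l_I$ of $\partial\Omega$. Suppose that for every small $\ve$ the cubes that are not $\ve$-flat satisfy the packing condition $\sum_{I\subset I_0}\sigma(I)\le C_\ve\sigma(I_0)$ for all cubes $I_0$. Then $\partial\Omega$ is UR.

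\subsection{Main examples}
Convex domains and $C^1$ domains have $\alpha(\Omega)=1$. A planar polygon with largest angle $\vartheta>\pi$ has $\alpha(\Omega)=\pi/\vartheta$. Simply connected planar domains have $\alpha(\Omega)\ge1/2$, by Beurling's estimate. Lipschitz domains satisfy (B1), (B2) and have UR boundary. A disc with the four-corner Cantor set removed satisfies (B1) and (B2), but its boundary is not UR.

\section{Outline of the paper and main results}

Section \ref{sec.lin} collects linear estimates. The results on \eqref{eq} are stated in Subsection \ref{ssec.stat} and in Section \ref{sec.reg}. They involve the constant
\begin{equation}\label{cstar}
c_*=\Lambda^{-\frac1{1-p}},\qquad
\Lambda=4^{s}\,\frac{\Gamma(1+\frac\mu2)\,\Gamma(\frac{1-\mu}2+s)}{\Gamma(1+\frac\mu2-s)\,\Gamma(\frac{1-\mu}2)},
\end{equation}
for which $c_*x_N^\mu$ is a solution in the half-space, and the function
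\[
w:=(u/c_*)^{1/\mu}.
\]

\noindent(i) \textit{Arbitrary open sets. }The bound \eqref{GHP} holds if and only if $\mu<\alpha(\Omega)$ (Theorem \ref{thm.GHP}).

\smallskip
\noindent(ii) \textit{The whole anomalous range. }Under (B1), for every $\mu<1$, the bound holds in the mean over boundary layers, and $u/\delta^\mu\to c_*$ at all tangent points (Theorem \ref{thm.full}).

\smallskip
\noindent(iii) \textit{The exact law and the geometry of the boundary. }This is the main result, Theorem \ref{thm.UR}. Under (B1) and (B2),
\[
\big\||\nabla w|-1\big\|_{\mathcal C}<\infty\qquad\Longleftrightarrow\qquad\partial\Omega\mbox{ is UR and }\mu<\alpha(\Omega).
\]

\noindent(iv) \textit{Regularity. }We obtain the optimal exponent $u\in C^\mu$. In $C^{1,\gamma}$ domains, $w$ has a H\"older continuous gradient up to the boundary (Theorem \ref{thm.reg}).

\smallskip
\noindent\textbf{Method and generality. }Sharp Green function bounds are not available here, and we use only upper bounds. The solution itself defines a symmetric Markov kernel $Q$, and the inverse of the linearized equation is the series $\sum p^jQ^j$. We bound its kernel by isolating the longest step of each path, as is customary for heavy-tailed random walks. This gives a pointwise comparison between $w$ and any approximate distance function (Proposition \ref{prop.stab}). For the converse we follow the compactness scheme of \cite{DEM,DM}, including the use of Motzkin's theorem. The equation then forces the limiting convex set to be a half-space.

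The paper treats only the SFL and only $\mu<1$. We make no claim about the critical case or about the other operators of \cite{BFV}.

\section{The linear problem. Potential and interior estimates}\label{sec.lin}

Set $m_a(x)=\EE_xT^{a/2}$. These functions are bounded, and $m_a\ge c\,\delta^a$ by comparison with a ball. The Markov property gives
\begin{equation}\label{mom}
\AI m_a=\frac1{\Gamma(s)}\,\EE_x\int_0^T(T-t)^{a/2}t^{s-1}\rd t=\frac{\Gamma(\frac a2+1)}{\Gamma(\frac a2+s+1)}\,m_{a+2s}.
\end{equation}

\begin{lem}[Moments]\label{lem.mom}
Let $a>0$. Then $m_a\le C\delta^a$ if and only if $a<\alpha(\Omega)$. Moreover $\AI\delta^a\le C\delta^{a+2s}$ if $a+2s<\alpha(\Omega)$.
\end{lem}
\noindent\textsl{Proof. }If $a<\alpha(\Omega)$, integrate (H). Conversely, let $m_a\le C\delta^a$, and let $\tau$ be the exit time from $B_{\delta(x)/2}(x)$. By Chebyshev's inequality, the event $\{\tau\ge c\delta_x^2,\ T\le C\delta_x^2\}$ has probability at least $1/2$ for suitable constants. Hence
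\[
m_a(x)-\EE_xm_a(X_\tau)=\EE_x\big[T^{a/2}-(T-\tau)^{a/2}\big]\ge c\,\delta_x^a\ge c\,m_a(x).
\]
Since $\delta(X_\tau)\le\frac32\delta_x$, for small $\ve>0$ the function $\psi=m_a\delta^\ve\asymp\delta^{a+\ve}$ satisfies $\EE_x\psi(X_\tau)\le q\psi(x)$ with $q<1$.

Repeat the step, and let $x_j$ and $\tau_j$ be the successive positions and durations. Then
\[
\EE\,\tau_j^{(a+\ve)/2}=C\,\EE\,\delta(x_j)^{a+\ve}\le Cq^j\delta_x^{a+\ve}.
\]
In particular $\delta(x_j)\to0$ almost surely, so $T=\sum\tau_j$. By subadditivity or Minkowski's inequality, $m_{a+\ve}\le C\delta^{a+\ve}$. Thus $\alpha(\Omega)\ge a+\ve$. The last assertion follows from $\delta^a\le Cm_a$ and \eqref{mom}.\qed

\begin{lem}[Kernel estimates I]\label{lem.ker}
If $0<\alpha<\alpha(\Omega)$ and $0<\theta\le1$, then
\begin{equation}\label{ker}
\int_0^\infty h_t(x,y)\,t^{\theta-1}\rd t\le C(\delta_x\delta_y)^\alpha|x-y|^{2\theta-N-2\alpha}.
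\end{equation}
\end{lem}
\noindent\textsl{Proof. }The semigroup property gives $h_t(x,y)\le Ct^{-N/2}\PP_x(T>t/3)\PP_y(T>t/3)$. Use (H) with an exponent slightly larger than $\alpha$, and take a geometric mean with the free heat kernel. We get $h_t\le Ct^{-N/2-\alpha}(\delta_x\delta_y)^\alpha e^{-c|x-y|^2/t}$, which we integrate.\qed

Negative powers of $\delta$ obey an estimate that does not depend on the size of $\alpha(\Omega)$.

\begin{lem}[Kernel estimates II]\label{lem.neg}
If $\alpha(\Omega)>0$ and $2s<a<2$, then $\AI\delta^{-a}\le C\delta^{2s-a}$.
\end{lem}
\noindent\textsl{Proof. }In any open set $|\partial_th_t|\le Ct^{-N/2-1}e^{-c|x-y|^2/t}$, see \cite[Chapter 6]{Ouh}. So $|\partial_tP_t1|\le C/t$. Also, $P_t1$ extended by $1$ to $t\le0$ is bounded and caloric in $\RR\times B_{\delta(x)}(x)$, so $|\partial_tP_t1|\le C/\delta^2$.

By (H) there is $K$ such that $\PP_y(T\le Kr^2)\ge1/2$ whenever $\delta_y\le r$. Therefore
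\[
P_t1_{\{\delta\le r\}}(x)\le2\,\PP_x(t<T\le t+Kr^2)\le\frac{Cr^2}{t+\delta_x^2}.
\]
The left side is also at most $1$. Integrating against $r^{-a-1}{\rm d}r$ gives $P_t\delta^{-a}\le C(t+\delta^2)^{-a/2}$. Insert this in \eqref{inv}.\qed

\noindent\textbf{The half-line. }Let $\Phi(t,r)$ be the one-dimensional heat flow of ${\rm sgn}(r)|r|^\nu$. It is odd in $r$ and self-similar. Considering $r\le\sqrt t$ and $r\ge\sqrt t$ separately, we get
\begin{equation}\label{Phi}
|\partial_r^j\Phi(t,r)|\le C_j\,r^{1-j}(r^2+t)^{\frac{\nu-1}2}\qquad(r>0,\ j\ge0).
\end{equation}
The function $\Phi/r$ is the heat flow of $|x|^{\nu-1}$ in $\RR^3$. The composition formula for Riesz kernels thus gives
\begin{equation}\label{half}
\frac1{\Gamma(s)}\int_0^\infty\Phi(t,r)\,t^{s-1}\rd t=\frac{r^\mu}\Lambda .
\end{equation}
Consequently $U=c_*\dist(\cdot,\partial H)^\mu$ satisfies $U=\AI_H[U^p]$ in any half-space $H$.

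\begin{lem}[Interior estimate]\label{lem.int}
Let $(\partial_t-\Delta)Z=F$ in $(0,\infty)\times B_{1/2}$, with $Z$ bounded and with initial datum $Z_0$. Assume that
\[
\int_0^\infty\|Z(t)\|_{L^1(B_{1/2})}t^{s-1}\rd t\le M,\qquad\|F(t)\|_{C^4(B_{1/2})}\le M(1+t)^{\frac{\nu-1}2}.
\]
Set $z=\Gamma(s)^{-1}\int_0^\infty Z(t)t^{s-1}{\rm d}t$. Then for $r<r'\le1/2$ and real $k\in[0,3]$, with $L^\infty$ in place of $C^0$,
\[
\|z\|_{C^{k+s}(B_r)}\le C\big(\|Z_0\|_{C^k(B_{r'})}+M\big).
\]
\end{lem}
\noindent\textsl{Proof. }Take $r<r''<r'$ and a cutoff $\chi\in C_c^\infty(B_{r'})$ equal to $1$ on $B_{r''}$. Write $Z=e^{t\Delta}(\chi Z_0)+Z_1$, with the free heat semigroup. The first term contributes to $z$ the Riesz potential of order $2s$ of $\chi Z_0$, which satisfies the estimate.

The function $Z_1$ vanishes initially in $B_{r''}$. Extend it and $F$ by zero to $t<0$. Interior estimates for the heat equation give
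\[
\|Z_1(t)\|_{C^4(B_r)}\le C\int_{t-1}^t\|Z_1(\tau)\|_{L^1(B_{r''})}\rd\tau+CM(1+t)^{\frac{\nu-1}2}.
\]
Integrate against $t^{s-1}{\rm d}t$. The result is at most $C(M+\|Z_0\|_{L^\infty(B_{r'})})$, because $\int_\tau^{\tau+1}t^{s-1}{\rm d}t\le\tau^{s-1}$, $s<N/2$ and $\nu+2s<1$.\qed

\noindent\textbf{An averaging operator. }Let $d(x,y)=\delta_x+\delta_y+|x-y|$. For a fixed $\eta\in(0,1)$, to be chosen in Lemma \ref{lem.res}, define
\[
\M f(x)=\int_\Omega\frac{(\delta_x\delta_y)^\eta}{d(x,y)^{N-1+2\eta}}\,f(y)\,\frac{{\rm d}y}{\delta_y}.
\]
We call $f\ge0$ \emph{slowly varying} if $f(y)\le3^{N+2}f(x)$ whenever $|x-y|\le\delta_x/2$. Inspection of the kernel shows that $\M f$ is slowly varying for every $f\ge0$. Integrating over $B_{\delta(x)/3}(x)$ shows that $f\le C\M f$ if $f$ is slowly varying.

\begin{lem}\label{lem.A}
Assume {\rm(B1)}. Then $\M\delta^\gamma\le C\delta^\gamma$ for $0\le\gamma<\eta$, and $\|\M f\|_{\mathcal C}\le C\|f\|_{\mathcal C}$.
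\end{lem}
\noindent\textsl{Proof. }By \eqref{vol}, $\int_{B_R(\xi)}\delta^{a-1}\le CR^{N-1+a}$ for $a>0$. Summing over the regions $d(x,\cdot)\asymp2^j\delta_x$ gives the first claim.

In particular $(\M f)^2\le C\M(f^2)$. Let $B=B_r(\xi)$. Since $\M$ is symmetric with respect to ${\rm d}x/\delta$,
\[
\int_B(\M f)^2\frac{{\rm d}x}\delta\le C\int_\Omega f^2\,\M1_B\,\frac{{\rm d}y}\delta,\qquad\mbox{and}\qquad\M1_B(y)\le C\Big(\frac r{r+|y-\xi|}\Big)^{N-1+\eta}.
\]
Summing over dyadic annuli centred at $\xi$ gives the bound $C\|f\|_{\mathcal C}^2r^{N-1}$.\qed

\section{The semilinear problem}

\begin{defn}
A \emph{solution} of \eqref{eq} is a bounded measurable function $u:\Omega\to(0,\infty)$ with $u=\AI[u^p]$.
\end{defn}
In $C^{1,1}$ domains this is the positive weak dual solution of \cite{BFV}. The uniqueness argument below is the classical one, cf.\ \cite{BK}, and the lower bound is in the spirit of \cite{GV}.

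\begin{thm}[Existence and uniqueness]\label{thm.ex}
In every bounded open set there is exactly one solution $u$. It belongs to $C^3(\Omega)$, and $u\ge c_0m_\mu$ with $c_0=c_0(s,p)>0$. If $\bar u$ is bounded, $\bar u\ge\AI[\bar u^p]$ and $\bar u\ge c_0m_\mu$, then $u\le\bar u$.
\end{thm}
\noindent\textsl{Proof. }Jensen's inequality gives $m_\mu^p\ge m_\nu$. By \eqref{mom}, $c_0m_\mu$ is then a subsolution for a suitable $c_0$. Starting from any $\bar u$ as in the statement, the iterates of $f\mapsto\AI[f^p]$ decrease to a solution lying between $c_0m_\mu$ and $\bar u$.

Large constants $M$ are admissible choices of $\bar u$. The resulting solution $u_M$ lies above any solution $v\le M$. By the symmetry of $\K$ we have $\int u_M^pv=\int v^pu_M$, which forces $v=u_M$. This proves uniqueness and the comparison. Interior regularity follows by iterating Lemma \ref{lem.int} with $Z=P_t[u^p]$, since $u\ge c\delta^\mu$.\qed

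\subsection{Boundary estimates. Statement of results}\label{ssec.stat}

\begin{thm}[Global Harnack Principle]\label{thm.GHP}
Let $\Omega$ be any bounded open set. Then $u\ge c\,\delta^\mu$, with $c=c(N,s,p)>0$. The upper bound $u\le C\delta^\mu$ holds if and only if $\mu<\alpha(\Omega)$.
\end{thm}

We call $\xi\in\partial\Omega$ a \emph{tangent point} if there is a hyperplane $\Pi$ through $\xi$ for which the bracket in the definition of $b(\xi,r)$ is $o(r)$ as $r\to0$.

\begin{thm}[The whole anomalous range]\label{thm.full}
Assume {\rm(B1)}. For every $\mu<1$ the following hold.

\noindent{\rm(i)} For all $r>0$ we have $\displaystyle\int_{\{\delta<r\}}u\le Cr^{1+\mu}\sigma(\partial\Omega)$.

\noindent{\rm(ii)} If $\xi$ is a tangent point, then $u(x)/\delta(x)^\mu\to c_*$ as $x\to\xi$ with $\delta(x)\ge c|x-\xi|$, for any $c>0$.
\end{thm}

\begin{thm}[The exact law characterizes uniform rectifiability]\label{thm.UR}
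Assume {\rm(B1)} and {\rm(B2)}, and let $w=(u/c_*)^{1/\mu}$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\partial\Omega$ is uniformly rectifiable and $\mu<\alpha(\Omega)$;
\item[\rm(b)] $\big\||\nabla w|-1\big\|_{\mathcal C}+\big\|\delta\,|D^2w|\big\|_{\mathcal C}<\infty$;
\item[\rm(c)] $\big\||\nabla w|-1\big\|_{\mathcal C}<\infty$;
\item[\rm(d)] $u/\delta^\mu$ is bounded, and $\{|u/\delta^\mu-c_*|>\ve\}$ is a Carleson set for every $\ve>0$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks. }(i) By Theorem \ref{thm.GHP}, the range $2s<1-p$ of \cite{BFV} persists in all convex and all $C^1$ domains. In simply connected planar domains \eqref{GHP} holds as soon as $4s<1-p$, and the slit disc shows that this is sharp.

\noindent(ii) Under (B2), the estimate in Theorem \ref{thm.full}(i) is matched from below for $r<\diam\Omega$, because $u\ge c\delta^\mu$. It fails for $\mu=1$ even in a ball, by the logarithmic correction of \cite{BFV}.

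\noindent(iii) If $\partial\Omega$ is rectifiable and satisfies (B1), then $\sigma$-almost every point is a tangent point. Indeed, the blow-ups of $\sigma$ converge to a flat measure almost everywhere \cite[Chapter 16]{Mat}, and (B1) gives the convergence of the supports.

\noindent(iv) The condition $\mu<\alpha(\Omega)$ in (a) is automatic when $2s<(1-p)\alpha_0$, with $\alpha_0$ as in Section \ref{sec.hyp}. In that range, each of (b), (c), (d) is equivalent to uniform rectifiability alone.

\subsection{Proof of Theorems \ref{thm.GHP} and \ref{thm.full}}

\noindent\textsl{Proof of Theorem \ref{thm.GHP}. }We know that $u\ge c_0m_\mu\ge c\delta^\mu$. If $u\le C\delta^\mu$, then $m_\mu\le C\delta^\mu$, and $\mu<\alpha(\Omega)$ by Lemma \ref{lem.mom}. Conversely, if $\mu<\alpha(\Omega)$, that lemma shows that $M\delta^\mu$ is a supersolution above $c_0m_\mu$ for large $M$. Theorem \ref{thm.ex} gives $u\le M\delta^\mu$.\qed

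\noindent\textsl{Proof of Theorem \ref{thm.full}(i). }Fix $0<\kappa<\min\{\mu,1-\mu\}$ and $a\in(2s,1)$. For $L>0$ let
\[
\omega=\min\big\{r^\kappa\delta^{-1-\mu-\kappa},\ r^{-\kappa}\delta^{-1-\mu+\kappa},\ L\delta^{-a}\big\}.
\]
Lemma \ref{lem.neg} applies to each of the three powers, so $\AI\omega\le C\delta^{2s}\omega$ with $C$ independent of $r$ and $L$. By \eqref{vol}, $\omega$ is integrable and $\int\delta^\mu\omega\le C\sigma(\partial\Omega)$. Symmetry and H\"older's inequality give
\[
\int u\,\omega=\int u^p\,\AI\omega\le C\int u^p\delta^{2s}\omega\le C\Big(\int u\,\omega\Big)^p\Big(\int\delta^\mu\omega\Big)^{1-p}.
\]
Hence $\int u\,\omega\le C\sigma(\partial\Omega)$. Let $L\to\infty$; in the limit $\omega\ge r^{-1-\mu}$ on $\{\delta<r\}$.\qed

\noindent\textsl{Proof of Theorem \ref{thm.full}(ii). }Take $\xi=0$ and $\Pi=\{x_N=0\}$. Set $\zeta=\sqrt T+X^*$, and fix $0<\alpha_1<\min\{2s,\alpha(\Omega)\}$. By Lemma \ref{lem.mom} and \eqref{BDG}, $\EE_x\zeta^{\alpha_1}\le C\delta_x^{\alpha_1}$.

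\step{1}{Growth at the point} Let $\pi_r(x)$ be the probability of leaving $B_r$ before time $T$. Given $\ve>0$, for small $r$ every point of $\Pi\cap B_{r/2}$ is within $\ve r$ of $\partial\Omega$, so $\pi_r\le C\ve^{\alpha_1}$ there. From a point of $B_{\lambda r}$, the motion reaches $\Pi$ before leaving $B_{r/2}$, except with probability $C\lambda$. Given $a<1$, we can therefore choose first $\lambda$ and then $\ve$ so that
\[
\sup_{B_{\lambda r}}\pi_r\le C\lambda+C\ve^{\alpha_1}\le\lambda^a .
\]
Iteration gives $\pi_r(x)\le C(|x|/r)^a$. Since $a<1$ is arbitrary, \eqref{BDG} yields $\EE_x\zeta^a\le C_a|x|^a$ for all $a<1$. Interpolating with the moment of order $\alpha_1$, we find $\gamma>0$ such that
\[
\AI\big[|\cdot|^\nu\big](x)\le C\,\EE_x\big[\zeta^{2s}(|x|+\zeta)^\nu\big]\le C\delta_x^\gamma|x|^{\mu-\gamma}\le C|x|^\mu .
\]
So $M|x|^\mu$ is a supersolution above $c_0m_\mu$ for large $M$, and $u\le M|x|^\mu$. Inserting this in the equation, we obtain
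\begin{equation}\label{growth}
c\,\delta^\mu\le u\le C\delta^\gamma|x|^{\mu-\gamma}.
\end{equation}

\step{2}{Blow-up} Let $x_j\to0$ with $\delta(x_j)\ge c|x_j|$. Set $r_j=|x_j|$, $\Omega_j=\Omega/r_j$ and $u_j=r_j^{-\mu}u(r_j\,\cdot)$. We may assume that $x_j/r_j$ converges to a point of $H=\{x_N>0\}$. Compact subsets of $H$ then lie in $\Omega_j$ for large $j$. By \eqref{growth} and Lemma \ref{lem.int}, a subsequence of $u_j$ converges locally uniformly in $H$ to some $U$, with $cx_N^\mu\le U\le C|x|^\mu$.

Let $D=\{x_N>\kappa\}\cap B_R$, with exit time $T_D$. Since $t^{s-1}\le(t-T_D)^{s-1}$ for $t>T_D$, the strong Markov property gives
\[
0\le u_j(x)-\AI_D[u_j^p](x)\le\EE_xu_j(X_{T_D})\le C\big(\kappa^\gamma R^{\mu-\gamma}+x_NR^{\mu-1}\big)
\]
for $x\in D$ and large $j$. Letting $j\to\infty$, $\kappa\to0$ and $R\to\infty$ in this order, we get $U=\AI_H[U^p]$.

\step{3}{A Liouville theorem} In $H$ we have $\EE_x\zeta^a\le C_ax_N^a$ for $a<1$. Suppose that $U\le Kx_N^\mu(|x|/x_N)^\theta$ for some $\theta\in[0,\mu]$. Since $|x|+\zeta\le(|x|/x_N)(x_N+\zeta)$, the equation gives
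\[
U(x)\le CK^p\Big(\frac{|x|}{x_N}\Big)^{p\theta}\EE_x\big[\zeta^{2s}(x_N+\zeta)^\nu\big]\le CK^px_N^\mu\Big(\frac{|x|}{x_N}\Big)^{p\theta},
\]
with $C$ independent of $\theta$. Iterating from $\theta=\mu$, we find $U\le Cx_N^\mu$. Let $K_+$ and $K_-$ be the supremum and the infimum of $U/(c_*x_N^\mu)$. By \eqref{half}, $K_+\le K_+^p$ and $K_-\ge K_-^p$, so both equal $1$. Thus every blow-up limit is $c_*x_N^\mu$, which proves the claim.\qed

\subsection{Comparison with an approximate distance}

In this subsection we assume (B1) and $\mu<\alpha(\Omega)$, so that $u\asymp\delta^\mu$. We fix $\alpha\in(\mu,\alpha(\Omega))$. For a smooth function $\rho\asymp\delta$ on $\Omega$, set
\[
\ve_\rho=\big||\nabla\rho|^2-1\big|+\sum_{j=2}^6\delta^{j-1}|D^j\rho| .
\]

\begin{prop}[Stability]\label{prop.stab}
If $\ve_\rho\le g$, where $g$ is bounded and slowly varying, then
\begin{equation}\label{stab}
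\sum_{j=0}^3\delta^{j-1}|D^j(w-\rho)|\le C\,\M^2g\qquad\mbox{in }\Omega .
\end{equation}
\end{prop}

We need two lemmata. The first one inverts the linearized equation. Let
\[
Qf=\frac{\AI[u^pf]}u,\qquad Rf=\sum_{j\ge0}p^jQ^jf .
\]
The equation says that $Q1=1$. With respect to the measure $u^{1+p}{\rm d}y$, the operator $Q$ has the symmetric kernel $S(x,y)=\K(x,y)/(u(x)u(y))$.

\begin{lem}[The linearized equation]\label{lem.res}
There is $\eta\in(0,\alpha-\mu)$ such that $Rf\le C\M f$ for every slowly varying $f$.
\end{lem}
\noindent\textsl{Proof. }We split the proof into three steps.

\step{1}{Small moments} Let $\eta_0=(\alpha-\mu)/2$. Lemma \ref{lem.mom} gives $Q\delta^{\eta_0}\le C_0\delta^{\eta_0}$, with $C_0\ge1$. By Jensen's inequality,
\begin{equation}\label{smallmom}
Q\delta^\eta\le q\,\delta^\eta,\qquad q=C_0^{\eta/\eta_0},\qquad 0<\eta\le\eta_0 .
\end{equation}
Fix $\eta$ so small that $pq<1$. Set $n=N+2\mu-2s+2\eta$.

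\step{2}{Short and long steps} For a small $\kappa>0$, call the pair $(x,y)$ \emph{short} if $|x-y|<\kappa\min\{\delta_x,\delta_y\}$, and \emph{long} otherwise. Let $Q_0$ be the part of $Q$ corresponding to short pairs. Since $\K\le C|x-y|^{2s-N}$, we have $Q_0f\le C\kappa^{2s}f$ for slowly varying $f$. Fix $\kappa$ so small that
\[
Q_0f\le f\qquad\mbox{and}\qquad pq(1+\kappa)^n<1 .
\]
For long pairs $|x-y|\asymp d(x,y)$. So \eqref{ker}, with $\theta=s$, gives
\begin{equation}\label{long}
S(x,y)\le C\Big(\frac{\delta_x\delta_y}{d^2}\Big)^{\alpha-\mu}d^{\,2s-N-2\mu}\le C\frac{(\delta_x\delta_y)^\eta}{d(x,y)^n}.
\end{equation}

\step{3}{The longest step} The kernel $S_j(x,y)$ of $Q^j-Q_0^j$, with respect to $u^{1+p}{\rm d}y$, is the integral of $\prod S(x_i,x_{i+1})$ over the paths $x=x_0,\dots,x_j=y$ that have at least one long step. Let $L$ be the largest value of $d(x_i,x_{i+1})$ among the long steps of such a path.

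Every point of the path is joined by short steps to an endpoint of a long step, and a short step changes $\delta$ by a factor at most $1+\kappa$. So $\delta(x_i)\le(1+\kappa)^jL$ for all $i$, and every step has length at most $(1+\kappa)^jL$. Hence
\[
d(x,y)\le(j+2)(1+\kappa)^jL .
\]
Apply \eqref{long} to a step that realizes $L$, and sum over its position $i$. We integrate the earlier points starting from $x$. Using the symmetry of $S$, we integrate the later points starting from $y$. With \eqref{smallmom} this gives
\begin{align*}
S_j(x,y)&\le C\,\frac{(j+2)^n(1+\kappa)^{jn}}{d(x,y)^n}\sum_{i=0}^{j-1}Q^i\delta^\eta(x)\;Q^{j-1-i}\delta^\eta(y)\\
&\le C(j+2)^{n+1}\big(q(1+\kappa)^n\big)^j\,\frac{(\delta_x\delta_y)^\eta}{d(x,y)^n}.
\end{align*}
Therefore $\sum p^jS_j\le C(\delta_x\delta_y)^\eta d^{-n}$. Moreover $u(y)^{1+p}\le C\delta_y^{2\mu-2s}\le Cd^{\,1+2\mu-2s}/\delta_y$. We conclude that $Rf\le(1-p)^{-1}f+C\M f\le C\M f$.\qed

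The second lemma measures how far $v:=c_*\rho^\mu$ is from being a solution. Let $W(t,x)=\Phi(t,\rho(x))$, so that
\[
F:=(\partial_t-\Delta)W=-\Phi_{rr}\,(|\nabla\rho|^2-1)-\Phi_r\,\Delta\rho .
\]
By \eqref{Phi} and $\ve_\rho\le g\le C$,
\begin{equation}\label{F}
|D^j_xF|\le C\,g\,\delta^{-1-j}(\delta^2+t)^{\frac{\nu-1}2},\qquad0\le j\le4 .
\end{equation}

\begin{lem}[The defect]\label{lem.def}
We have $\displaystyle\int_0^\infty\big|W(t)-P_t[\rho^\nu]\big|\,t^{s-1}\rd t\le C\delta^\mu\M g$. In particular,
\[
\big|v-\AI[v^p]\big|\le C\delta^\mu\M g .
\]
\end{lem}
\noindent\textsl{Proof. }Apply Duhamel's formula in $\{\delta>1/k\}$ and let $k\to\infty$. The lateral term disappears, because $0\le W\le C\delta^\nu$. We get
\[
\big|W(t)-P_t[\rho^\nu]\big|\le\int_0^tP_{t-\tau}|F(\tau)|\rd\tau .
\]
Since $\nu+2s=\mu<1$, for all $t>0$ we have
\[
\int_0^\infty(\delta^2+\tau)^{\frac{\nu-1}2}(t+\tau)^{s-1}\rd\tau\le C(\delta^2+t)^{\frac{\mu-1}2}.
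\]
By \eqref{F} and Fubini's theorem, the integral in the statement is thus at most
\[
C\int_\Omega\int_0^\infty h_t(x,y)\,(\delta_y^2+t)^{\frac{\mu-1}2}\rd t\ g(y)\,\frac{{\rm d}y}{\delta_y}.
\]
On $B=B_{\delta(x)/2}(x)$ we use $g(y)\le Cg(x)$ and $\int_Bh_t\rd y\le C\min\{1,(\delta_x^2/t)^{N/2}\}$. This part is at most $C\delta_x^\mu g(x)$.

Outside $B$ we have $|x-y|\asymp d(x,y)$. By \eqref{ker} with $\theta=(1+\mu)/2$, the inner integral is at most
\[
C(\delta_x\delta_y)^\alpha d^{\,1+\mu-N-2\alpha}\le C\delta_x^\mu\,(\delta_x\delta_y)^\eta d^{\,1-N-2\eta},
\]
because $\eta<\alpha-\mu$. This proves the first assertion. The second follows from \eqref{half} and $c_*^p=\Lambda c_*$.\qed

\noindent\textsl{Proof of Proposition \ref{prop.stab}.}

\step{1}{The values} Let $\phi=v/u$. Both $\phi$ and $Q[\phi^p]$ lie between two positive constants, and $|\phi-Q[\phi^p]|\le C\M g$ by Lemma \ref{lem.def}. The concavity of the power and Jensen's inequality give
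\[
\phi-1\le p\,Q[\phi-1]+C\M g,\qquad\log\phi\ge p\,Q[\log\phi]-C\M g .
\]
Iterate both inequalities, and recall that $\log\phi\le\phi-1$. We obtain $|\phi-1|\le CR\M g$. Since $pQR\le R$, Lemma \ref{lem.res} yields
\begin{equation}\label{values}
|\phi-1|+Q|\phi-1|\le C\M^2g .
\end{equation}

\step{2}{The derivatives} Fix $x_0$, rescale so that $\delta(x_0)=1$, and set $M=\M^2g(x_0)\le C$. The function
\[
Z=P_t[u^p]-c_*^pW=P_t[u^p-v^p]-c_*^p\big(W-P_t[\rho^\nu]\big)
\]
solves $(\partial_t-\Delta)Z=-c_*^pF$, with datum $Z_0=u^p-v^p$. By \eqref{F}, \eqref{values} and Lemma \ref{lem.def}, it satisfies the hypotheses of Lemma \ref{lem.int} in $B_{1/2}(x_0)$, with constant $CM$. The corresponding function $z$ is $u-v$, and $|z|\le CM$ in this ball.

There we have $u\asymp v\asymp1$ and $\|v\|_{C^6}\le C$. Hence $\|Z_0\|_{C^k}\le C\|z\|_{C^k}$ on any smaller ball where the right side is bounded. Finitely many applications of Lemma \ref{lem.int} give $\|z\|_{C^3(B_{1/4}(x_0))}\le CM$. The same bound follows for $w-\rho=((v+z)/c_*)^{1/\mu}-(v/c_*)^{1/\mu}$.\qed

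\subsection{Construction of the approximate distance}\label{ssec.rho}

Assume (B1). Take a Whitney covering of $\Omega$ by balls $B_i=B_{\delta_i/100}(x_i)$, where $\delta_i=\delta(x_i)$ and the doubles $2B_i$ have bounded overlap. Let $\chi_i\in C_c^\infty(2B_i)$ be a partition of unity with $|D^k\chi_i|\le C_k\delta_i^{-k}$. Write $j\sim i$ if $2B_j$ meets $2B_i$, and let $\xi_i\in\partial\Omega$ be a point nearest to $x_i$.

Call $i$ \emph{good} if $100\delta_i<\diam\Omega$ and $b(\xi_i,10\delta_i)\le\ve_0$, where $\ve_0$ is a small constant. For good $i$ let $\beta_i=\beta(\xi_i,10\delta_i)$ and $b_i=b(\xi_i,10\delta_i)$. For the other indices let $\beta_i=b_i=1$. In all cases $\beta_i\le Cb_i$.

\begin{lem}\label{lem.rho}
There is a smooth function $\rho\asymp\delta$ such that, on each $B_i$,
\[
\ve_\rho\le C\max_{j\sim i}\beta_j,\qquad|\rho/\delta-1|\le C\max_{j\sim i}b_j .
\]
\end{lem}
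\noindent\textsl{Proof. }We use a standard fact, cf.\ \cite{DS1}. If $\ell,\ell'$ are affine functions with unit gradient, $\xi\in\partial\Omega$ and $r<\diam\Omega$, then
\begin{equation}\label{planes}
\min_\pm\sup_{B_{10r}(\xi)}|\ell\pm\ell'|\le C\varrho,\qquad\varrho^2:=r^{1-N}\int_{B_r(\xi)}(\ell^2+\ell'^2)\rd\sigma .
\end{equation}
Indeed, by (B1) the $cr$-neighbourhood of an $(N-2)$-plane carries a small part of $\sigma(B_r(\xi))$. So we can select inductively $N$ points of $\partial\Omega\cap B_r(\xi)$ at which $|\ell|+|\ell'|\le C\varrho$, each at distance at least $cr$ from the span of the previous ones. Up to sign, both functions are then within $C\varrho$ of the signed distance to the hyperplane through these points.

For good $i$, let $\ell_i$ be the signed distance to a hyperplane that realizes $\beta_i$, with $\ell_i(x_i)\ge0$. Comparing it by \eqref{planes} with an almost optimal plane for $b_i$, we get $|\ell_i-\delta|\le Cb_i\delta_i$ on $2B_i$. For small $\ve_0$ this gives $\delta/2\le\ell_i\le2\delta$ there. For the other indices let $\ell_i\equiv\delta_i$. Define $\rho=\sum\chi_i\ell_i$. Then $\rho\asymp\delta$, and the second estimate holds.

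If $j\sim i$ and both are good, then $B_{\delta_i}(\xi_i)\subset B_{10\delta_j}(\xi_j)$. So \eqref{planes} gives $|\ell_i-\ell_j|\le C(\beta_i+\beta_j)\delta_i$ on $2B_i$; the opposite sign is excluded because both functions are at least $\delta/2$ on $2B_i\cap2B_j$. The same bound is trivial if one of the indices is not good. Since $\rho-\ell_i=\sum_j\chi_j(\ell_j-\ell_i)$, the first estimate follows.\qed

Set $e=\sum_i(\max_{j\sim i}\beta_j)1_{B_i}$. As $\M1_{B_i}\ge c$ on $B_i$, Proposition \ref{prop.stab} applies with $g=C\M e$. Hence, if $\mu<\alpha(\Omega)$,
\begin{equation}\label{master}
|w/\rho-1|+\big||\nabla w|-1\big|+\delta|D^2w|+\delta^2|D^3w|\le C\M^3e\le C .
\end{equation}

\subsection{Proof of Theorem \ref{thm.UR}}

It is clear that (b) implies (c).

\step{1}{(a) implies (b) and (d)} Let $i$ be good, $\xi\in\partial\Omega\cap B_{\delta_i}(\xi_i)$ and $20\delta_i<r<40\delta_i$. Then $\beta_i\le C\beta(\xi,r)$. The same comparison holds between $b(\xi_i,10\delta_i)$ and $b(\xi,r)$ for every $i$ with $100\delta_i<\diam\Omega$, and only boundedly many indices violate this last condition. These sets of pairs $(\xi,r)$ have bounded overlap, and their measure ${\rm d}\sigma\,{\rm d}r/r$ is comparable to $\delta_i^{N-1}\asymp\int_{B_i}{\rm d}x/\delta$.

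So (R1) implies that $\|e\|_{\mathcal C}<\infty$, and that $\{|\rho/\delta-1|>\ve\}$ is a Carleson set for each $\ve>0$. By Lemma \ref{lem.A}, $\|\M^3e\|_{\mathcal C}<\infty$. Now (b) and (d) follow from \eqref{master} and Chebyshev's inequality.

\step{2}{Each of (c) and (d) implies $\mu<\alpha(\Omega)$} For (d) this is Theorem \ref{thm.GHP}. Assume (c). Then the mean of $|\nabla w|$ on every ball $B_{\delta(x)/2}(x)$ is at most $C$. Also $w\to0$ uniformly at $\partial\Omega$, because $u\le Cm_{2s}$ and $\alpha(\Omega)>0$.

Apply Poincar\'e's inequality along a chain of such balls, centred on the segment from $x$ to a nearest boundary point. We find that the mean of $w$ on $B_{\delta(x)/2}(x)$ is at most $C\delta_x$. So this ball contains a point $y$ with $c_0m_\mu(y)\le u(y)\le C\delta_x^\mu$. The parabolic Harnack inequality for $P_t1$ gives $\PP_x(T>t)\le C\PP_y(T>t)$ for $t\ge\delta_x^2$. Thus $m_\mu(x)\le C\delta_x^\mu$, and Lemma \ref{lem.mom} applies.

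\step{3}{Packing} We can now use \eqref{master} and $w\asymp\delta$. Let $\psi=||\nabla w|-1|$ in case (c), and $\psi=|w/\delta-1|$ in case (d). In both cases $|\nabla\psi|\le C/\delta$, and $\{\psi>\kappa\}$ is a Carleson set for every $\kappa>0$. Call a dyadic cube $I$ \emph{$\kappa$-regular} if $\psi\le\kappa$ on
\[
V_\kappa(I)=\{x\in\Omega:\ |x-\xi_I|<l_I/\kappa,\ \delta(x)>\kappa l_I\}.
\]
If $I$ is not $\kappa$-regular, then $\psi>\kappa/2$ on a ball of radius $c_\kappa l_I$ contained in $V_{\kappa/2}(I)$. The sets $V_{\kappa/2}(I)$ have bounded overlap, so the cubes that are not $\kappa$-regular satisfy the packing condition. By (R2) it remains to prove this claim: \emph{for each small $\ve>0$ there is $\kappa>0$ such that $\kappa$-regular cubes are $\ve$-flat.}

\step{4}{Compactness} Suppose that the cubes $I_j$ are $(1/j)$-regular and not $\ve$-flat. Translate and rescale so that $I_j$ has centre $0$ and side $1$. Call $\Omega_j$, $\delta_j$, $w_j$, $u_j$ the rescaled objects, with $\delta_j=0$ outside $\Omega_j$. By (B2) there are $x_j\in B_1$ with $\delta_j(x_j)\ge c$.

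Along a subsequence, $x_j\to\bar x$ and $\delta_j\to\bar\delta$ locally uniformly, where $\bar\delta$ is the distance to a closed set containing $0$. Let $D$ be the component of $\{\bar\delta>0\}$ that contains $\bar x$. In $D$ we have $\bar\delta=\dist(\cdot,D^c)$. By \eqref{master} we may assume that $w_j\to\bar w$ in $C^2_{\rm loc}(D)$, with $\bar w\asymp\bar\delta$.

In case (d) we have $\bar w=\bar\delta$. In case (c) we have $|\nabla\bar w|=1$. Integrating along a shortest segment to $\partial D$ gives $\bar w\le\bar\delta$. The trajectory of $-\nabla\bar w$ from $x$ reaches $\partial D$ after length $\bar w(x)$, so $\bar w\ge\bar\delta$.

In both cases, then, $\bar\delta$ is differentiable in $D$. Hence every point of $\RR^N$ has a unique nearest point in $D^c$. By Motzkin's theorem \cite[Section 1.2]{Sch}, $D^c$ is convex.

\step{5}{Rigidity} By convexity there is an open half-space $H\subset D$ containing $\bar x$ such that $\delta_H:=\dist(\cdot,\partial H)$ satisfies $\delta_H\le\bar\delta$ in $H$, with equality at $\bar x$. For every open $D'\Subset H$ and large $j$, we have $u_j\ge\AI_{D'}[u_j^p]$ in $D'$. Let $j\to\infty$, and then let $D'$ exhaust $H$. Using \eqref{half}, we get
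\[
c_*\bar\delta(\bar x)^\mu\ \ge\ \AI_H[c_*^p\bar\delta^{\,\nu}](\bar x)\ \ge\ \AI_H[c_*^p\delta_H^\nu](\bar x)\ =\ c_*\delta_H(\bar x)^\mu\ =\ c_*\bar\delta(\bar x)^\mu .
\]
The kernel of $\AI_H$ is strictly positive, so $\bar\delta=\delta_H$ in $H$.

Let $H'=\{x\in H:\delta_H>\ve/2\}$. For large $j$, the set $\overline{H'}\cap B_{\ve^{-2}}$ lies in $\Omega_j$, and $\delta_j\le\ve$ on $\partial H'\cap B_{\ve^{-2}}$. Also $\partial H'$ meets the segment $[0,\bar x]$, since $\ve$ is small. So $I_j$ is $\ve$-flat, a contradiction. This proves the claim and the theorem.\qed

\section{Regularity}\label{sec.reg}

Estimate \eqref{master} also gives regularity up to the boundary. We extend $u$ and $w$ by zero outside $\Omega$.

\begin{thm}[Regularity up to the boundary]\label{thm.reg}
{\rm(i)} Assume {\rm(B1)} and $\mu<\alpha(\Omega)$. Then $w$ is Lipschitz in $\RR^N$ and $u\in C^\mu(\RR^N)$. The exponent $\mu$ cannot be improved.

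\noindent{\rm(ii)} Let $\Omega$ be a $C^1$ domain and $\mu<1$. Then $u/\delta^\mu\to c_*$ and $|\nabla w|\to1$ uniformly as $\delta\to0$.

\noindent{\rm(iii)} Let $\Omega$ be a $C^{1,\gamma}$ domain and $\mu<1$. Then there is $\gamma'>0$ such that $w\in C^{1,\gamma'}(\overline\Omega)$ and $|u/\delta^\mu-c_*|\le C\delta^{\gamma'}$.
\end{thm}
\noindent\textsl{Proof. }In (i), \eqref{master} bounds $\nabla w$ in $\Omega$, and $w\le C\delta$. So $w$ is Lipschitz and $u=c_*w^\mu\in C^\mu$. The lower bound $u\ge c\delta^\mu$ shows that the exponent is optimal.

In (ii) and (iii) we have $\alpha(\Omega)=1>\mu$. In a $C^1$ domain, $b(\xi,r)\to0$ uniformly as $r\to0$. Hence for each $\ve>0$ we have $e+|\rho/\delta-1|\le\ve+C_\ve\delta^{\eta/2}$. By Lemma \ref{lem.A}, $\M^3e\le C\ve+C_\ve\delta^{\eta/2}$, and (ii) follows from \eqref{master}.

In a $C^{1,\gamma}$ domain, $b(\xi,r)\le Cr^\gamma$. With $\gamma'=\min\{\gamma,\eta/2\}$, the same argument gives $|w/\delta-1|+\delta|D^2w|\le C\delta^{\gamma'}$. The bound on $D^2w$ implies that $\nabla w\in C^{\gamma'}(\overline\Omega)$.\qed

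\end{document}
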